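# Convergence laws for random expansions of arbitrary finite structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koponen proved a convergence law, and asymptotic elimination of aggregation functions, for random expansions of bounded-degree structures generated by lifted Bayesian networks. We remove the degree, size and growth hypotheses. For an arbitrary sequence of finite base structures, the convergence law for continuous aggregation holds if and only if certain sampling densities of the base converge. When the random relations have probabilities bounded away from 0 and 1, we also remove the positivity hypothesis on conditioning formulas and allow all existential conditions. We prove an elimination theorem valid in every finite base structure, and we determine the exact hypotheses needed in bounded degree.

## 1. Introduction

Let $(B_n)$ be a sequence of finite *base structures*, and let $A_n$ be obtained from $B_n$ by adding random relations generated by a lifted Bayesian network. Networks and queries are written in the $[0,1]$-valued logic $PLA^*$, which has aggregation functions in place of quantifiers.

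### Known results

Koponen's main theorem [K, Theorem 12.19] assumes the following.

1. The $B_n$ have bounded degree and polynomial size.
2. Each neighbourhood type occurs $O(1)$ times or $\omega(\log n)$ times.
3. Relative frequencies of nested neighbourhood types converge.
4. Each aggregation either ranges over a bounded neighbourhood, or is continuous and ranges over a *positive* closure type. This is a locally defined random set filling a positive fraction of its base type.

It concludes that each query is uniformly approximated by a local formula and converges in distribution.

Koponen and Tousinejad [KT] prove an analogue for sufficiently homogeneous trees of bounded height. Bases without structure are treated in [KW1, KW2]. Laws for averaging logics on particular random graph models appear in [ABCF, ABL, BZ], and first-order laws for percolated tori in [MS]. To my knowledge, all previous laws for logics with aggregation concern special classes of bases or particular random models.

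### New results

* **Theorem 1** gives a necessary and sufficient condition for the convergence law, with no assumption on the base structures. It follows from an approximation that is uniform over all finite structures.
* Theorem 1 also weakens hypothesis 4. If the relevant probabilities are bounded away from 0 and 1, one may condition on any existential formula in the random relations, positive or not. For example, in a percolated graph of arbitrary degrees one may average over the vertices joined to $x$ by an open path of length 3.
* **Theorem 2** eliminates aggregations over base-definable sets in every finite base. Each query is close to a function of boundedly many random atoms, with an exponential error bound.
* **Theorem 3** settles the bounded-degree case. The convergence law and pointwise elimination need no growth rate. Superlogarithmic growth is necessary for uniform elimination, for every sequence satisfying the other hypotheses.

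There are two limitations. Outside Koponen's hypotheses I use a stronger notion of continuity than hers. Also, I do not extend her results on unrestricted max and min. Section 7 shows that both restrictions are unavoidable.

Estimating nested averages by sampling is an old idea in probability logic [Kei] and graph limits [LS]. The sampler for existential conditions is a form of adaptive rejection sampling [GW]. Section 4 uses interventions in Pearl's sense [P]. Rare elements and closures come from [K].

## 2. Setting and main theorem

Structures are finite and nonempty, and "w.h.p." means with probability tending to 1.

### Formulas

Fix a finite relational signature $\tau$ and new relation symbols $R_1,\dots,R_s$, with $s\ge1$. Put $\sigma_j=\tau\cup\{R_1,\dots,R_j\}$. A *base formula* is a first-order $\tau$-formula.

Formulas are built from base formulas and the $R_j(\bar x)$ by continuous connectives $[0,1]^k\to[0,1]$, with $k\ge 0$, and by aggregations
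$$F(\varphi_1,\dots,\varphi_k:\bar y:\chi_1,\dots,\chi_k).$$
The *guards* $\chi_i(\bar x;\bar y)$ are 0/1-valued formulas. Write $X_i=\chi_i(\bar a)$ for the set of $\bar b$ with $\chi_i(\bar a,\bar b)=1$. The value at $\bar a$ is 0 if some $X_i$ is empty. Otherwise it is $F$ applied to the lists $(\varphi_i(\bar a,\bar b))_{\bar b\in X_i}$.

Let $\mu_i$ be the empirical measure of the $i$th list. The probability measures on $[0,1]$ form a compact space $\mathcal P$ under the Wasserstein metric
$$W(\mu,\nu)=\int_0^1|\mu[0,t]-\nu[0,t]|\,dt.$$
For two lists of equal length, $W$ is at most the average difference of corresponding entries. Call $F$ *continuous* if
$$F=\Phi(\mu_1,1/|X_1|,\dots,\mu_k,1/|X_k|)$$
for a continuous $\Phi:(\mathcal P\times[0,1])^k\to[0,1]$. Examples are the arithmetic mean $\operatorname{am}$, the variance, and negative powers of the length.

Koponen's notion, *ct-continuity*, is weaker. It concerns only lists whose lengths tend to infinity, whose entries approach a fixed finite set uniformly, and whose proportions near each point of that set converge. It requires $F$ to converge to a limit determined by that set and those proportions.

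We repeatedly use the following consequence of uniform continuity. If $\Phi$ is continuous on a compact metric space, then for every $\varepsilon>0$ there is $L$ with
$$|\Phi(u)-\Phi(v)|\le\varepsilon+L\,d(u,v).\tag{1}$$

### Networks

A *network* assigns to each $R_j$ a $\sigma_{j-1}$-formula $\theta_j$ of the same arity. An *atom of level $j$* over a base $B$ is an expression $\alpha=R_j(\bar c)$ with $\bar c$ in $B$. Give each atom an independent *noise* $U_\alpha$, uniform on $[0,1)$. Define the random expansion $A$ level by level:
$$A\models R_j(\bar c)\iff U_{R_j(\bar c)}<\theta_j^A(\bar c).$$
This is the distribution of [K], after ordering the network topologically.

Call $R_j$ *soft* if there is $\delta>0$ such that $\theta_j$ always lies in $[\delta,1-\delta]$. Percolation on a base relation $E$ is described by $E\wedge R_j$ with $R_j$ soft.

### Tame formulas

A *fragment* $(\Gamma,\Lambda)$ consists of two sets of base formulas, taken up to equivalence.

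* $\Lambda$ contains the atomic formulas and is closed under Boolean operations and substitution of variables.
* $\Gamma$ consists of formulas $\gamma(\bar x;\bar y)$ with $\gamma,\ \exists\bar y\,\gamma\in\Lambda$. It is closed under renaming and under substitution for the parameters $\bar x$.

In the *full fragment*, both sets contain all base formulas.

Fix a fragment, a sequence $(B_n)$ and a network. A formula is *tame* if its base formulas lie in $\Lambda$, its aggregation functions are continuous, and each guard is of one of the following two kinds.

* **Positive.** The guard $\chi$ is tame, and has an *envelope* $\gamma\in\Gamma$ such that always $\chi(\bar a)\subseteq\gamma(\bar a)$ and
$$\lim_{c\downarrow0}\ \limsup_n\ \max_{\bar a}\ \mathbb P\big(0<|\chi(\bar a)|<c|\gamma(\bar a)|\big)=0 .$$
* **Existential** (in the full fragment only). The guard is $\exists\bar z\,\chi_0$, where $\chi_0$ is a Boolean combination of base formulas and atomic formulas in soft symbols. The tuple $\bar z$ may be empty.

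A positive guard is *uniformly positive* if, for some $c>0$, w.h.p. no $\bar a$ satisfies $0<|\chi(\bar a)|<c|\gamma(\bar a)|$. Members of $\Gamma$ are uniformly positive. So is any tame guard with an envelope of bounded size.

The network is tame if all $\theta_j$ are. Relations that do not occur in existential guards need not be soft.

A *sampling density* is a formula
$$\operatorname{am}\big(\cdots\operatorname{am}(\beta:\bar y_m:\gamma_m)\cdots:\bar y_1:\gamma_1\big),\qquad m\ge0,\quad \beta\in\Lambda,\quad\gamma_i\in\Gamma .$$
It gives the probability that successive uniform draws from the sets $\gamma_1,\dots,\gamma_m$ succeed and satisfy $\beta$. Each set may depend on earlier draws. Densities involve only the base, and there are countably many of them.

**Theorem 1.** Fix any fragment and any sequence $(B_n)$ of finite $\tau$-structures.

**(a)** For every tame network, tame $\varphi(\bar x)$, continuous $f:[0,1]\to\mathbb R$ and $\varepsilon>0$, there is a finite linear combination $\psi$ of sampling densities with
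$$\limsup_n\ \max_{\bar a}\ \big|\mathbb E f(\varphi^{A_n}(\bar a))-\psi^{B_n}(\bar a)\big|\le\varepsilon .$$
If every guard belongs to $\Gamma$ or is existential, then a single $\psi$ has error at most $\varepsilon$ for **all** finite bases $B$ and all $\bar a$.

**(b)** Let $\bar a_n$ be tuples of a fixed length from $B_n$. Then $\varphi^{A_n}(\bar a_n)$ converges in distribution for every tame network and tame $\varphi$ **if and only if** every sampling density converges at $(B_n,\bar a_n)$.

## 3. Proof of Theorem 1

For a random quantity $e(\bar a)$ depending on $n$, put $\|e\|=\limsup_n\max_{\bar a}\mathbb E|e(\bar a)|$.

### Probes

A *probe* is a finite decision tree, independent of $n$, that is run on a base, the noise $U$, and an input $\bar a$. It holds a tuple $\bar z$, initially $\bar a$. Each inner node does one of three things.

* It *tests* a formula $\beta(\bar z)\in\Lambda$.
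* It *draws* a uniform member of $\gamma(\bar z)$, with $\gamma\in\Gamma$, and appends it to $\bar z$. Draws use fresh randomness and are preceded by a test that the set is nonempty.
* It *reads* whether $U_\alpha<c$, where $c$ is a constant and $\alpha$ is an atom on specified held entries.

A leaf outputs a number, a list of held entries, or the symbol $\emptyset$.

For a node $v$, follow the path to $v$ while ignoring the reads. Let $m_v(\bar z)$ be the probability that the draws produce $\bar z$ and the tests have the outcomes of this path. Let $I_v(\bar z,U)$ indicate that the reads have the outcomes of this path. Then $m_v$ does not depend on $U$, and
$$\mathbb P(\text{reach }v\text{ holding }\bar z\mid U)=m_v(\bar z)I_v(\bar z,U),\qquad\sum_{\bar z}m_v(\bar z)\le1.\tag{2}$$

**Lemma 3.1.**

(a) The probability of reaching a given leaf is a fixed linear combination of sampling densities.

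(b) Given that the run reaches $v$ holding $\bar z$, the noises of the unread atoms are independent and uniform.

(c) Suppose another probe is called at $v$ on specified held entries, and let $e(\bar c)\ge0$ measure its error on input $\bar c$. Count the error as 0 if $v$ is not reached. Then the expected error of this call is at most $\max_{\bar c}\mathbb E e(\bar c)$.

*Proof.* The expectation of $I_v(\bar z,U)$ depends only on the equality pattern of $\bar z$. The sum of $m_v(\bar z)$ over tuples with a given pattern is a sampling density. This proves (a). Part (b) holds because $I_v$ involves only the atoms read. Part (c) follows from (2) and $I_v\le1$. ∎

By (c), we can append finitely many calls to arbitrarily accurate subroutines with arbitrarily small total error, even though their inputs depend on $U$. We always choose the accuracy of a call *after* the finite tree preceding it has been fixed.

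Call $\varphi$ *estimable* if for each $\varepsilon>0$ some probe has an output $O\in[0,1]$ with $\|\varphi-O\|\le\varepsilon$. For 0/1-valued $\varphi$ we round the output, which at most doubles the error.

Call a guard $\chi$ *samplable* if for each $\varepsilon>0$ there is a probe whose output law $\lambda$, conditional on $U$, satisfies
$$\big\|d_{TV}\big(\lambda,\operatorname{Unif}\chi(\bar a)\big)\big\|\le\varepsilon .$$
The uniform law on the empty set means the point mass at the symbol $\emptyset$.

**Proposition 3.2.** For a tame network, every tame $\sigma_j$-formula is estimable, and every positive or existential $\sigma_j$-guard is samplable, by probes that read only levels at most $j$.

*Proof.* We use induction on $j$, and then on the formula.

**Step 1: atoms.** To estimate $\alpha=R_j(\bar a)$, estimate $\theta_j(\bar a)$, obtaining $c$, and read whether $U_\alpha<c$. The noise $U_\alpha$ is independent of the pair $(\theta_j^A(\bar a),c)$. So the error probability is $\mathbb E|\theta_j^A(\bar a)-c|$. Apart from $\alpha$ itself, this estimator reads only atoms of lower level.

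**Step 2: base formulas and connectives.** Base formulas are tested. For a connective, estimate the arguments and use (1).

**Step 3: aggregations.** Suppose the $\varphi_i$ are estimable and the $\chi_i$ are samplable. Consider first an ideal experiment that takes $2M$ independent, exactly uniform samples $\bar b_1,\dots,\bar b_{2M}$ from each $X_i$. If any sample is $\emptyset$, it outputs 0.

Otherwise, let $\hat\mu_i$ be the empirical measure of $\varphi_i(\bar a,\bar b_l)$ for $l\le M$. Let $\hat c_i$ be the fraction of $l\le M$ with $\bar b_l=\bar b_{M+l}$. The variance bound for binomial proportions gives
$$\mathbb E\big[W(\hat\mu_i,\mu_i)\mid U\big]\le M^{-1/2},\qquad \mathbb E\big[\,|\hat c_i-1/|X_i||\ \big|\ U\big]\le M^{-1/2}.$$
By (1), the output $\Phi(\hat\mu_1,\hat c_1,\dots,\hat\mu_k,\hat c_k)$ has arbitrarily small error when $M$ is large.

Fix $M$ and replace the ideal samples by runs of the samplers. These runs are independent given $U$. Thus the two experiments can be coupled to agree except with arbitrarily small probability. Finally, replace the values $\varphi_i(\bar a,\bar b_l)$ by estimates, using Lemma 3.1(c) and (1). The result is a probe with arbitrarily small error.

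**Step 4: rejection sampling.** Let $\chi$ be estimable and put $X=\chi(\bar a)$. Consider a probe with at most $T$ rounds of the following form.

1. Choose a set $S$, defined from held entries by a formula in $\Gamma$. The choice may use 0/1-valued estimators. It must ensure $S\supseteq X$ unless one of them has erred.
2. If $S$ is empty, output $\emptyset$ and halt.
3. Otherwise draw a candidate $\bar b\in S$ and estimate $\chi(\bar a,\bar b)$. If the answer is 1, output $\bar b$ and halt.

If no round halts, output $\emptyset$. Let $\mathsf{Err}$ be the event that one of these estimator calls errs. For fixed $T$, its probability can be made arbitrarily small. Let $\mathsf{Out}$ be the event that $X\neq\emptyset$ and no round halts. We claim
$$d_{TV}(\lambda,\operatorname{Unif}X)\le\mathbb P(\mathsf{Err}\cup\mathsf{Out}\mid U).\tag{3}$$

Fix $U$. The claim is clear if $X$ is empty. Otherwise, for $\bar b\in X$, let $G_{\bar b}$ be the event that $\bar b$ is drawn as a candidate with no error before that draw.

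At most one member of $X$ can be drawn in this way, since a correct answer then halts the probe. Every candidate drawn before the first error is uniform on a superset of $X$. So the events $G_{\bar b}$ are disjoint and equally likely, and each has probability at most $1/|X|$.

On $G_{\bar b}\setminus\mathsf{Err}$ the output is $\bar b$. Outside $\mathsf{Err}\cup\mathsf{Out}$, some $G_{\bar b}$ occurs. Hence
$$\sum_{\bar b\in X}\Big(\frac1{|X|}-\lambda(\bar b)\Big)^+\le1-\sum_{\bar b\in X}\mathbb P(G_{\bar b}\setminus\mathsf{Err}\mid U)\le\mathbb P(\mathsf{Err}\cup\mathsf{Out}\mid U),$$
which is (3). It remains to choose $S$ so that $\mathsf{Out}$ is unlikely.

**Step 5: positive guards.** The guard is estimable by induction. Take $S=\gamma(\bar a)$ in every round. For each $c\in(0,1)$,
$$\mathbb P(\mathsf{Out})\le\mathbb P(\mathsf{Err})+\mathbb P(0<|X|<c|S|)+(1-c)^T .$$
Choose $c$, then $T$, then the accuracies.

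**Step 6: existential guards.** Let $\chi=\exists\bar z\,\chi_0$. Suppose $\chi_0$ has $k$ occurrences of random relation symbols, all soft with constant $\delta$. Assume for now that $\chi$ is estimable.

At the start of each round, update a *record* as follows. For $i=j,j-1,\dots,1$ in this order, run the estimator of Step 1 on every level-$i$ atom read so far, and record the answers. This includes atoms read inside subroutines. Stage $i$ reads new atoms only below level $i$. The update is therefore finite, and afterwards **every atom that has been read has a recorded value**.

Let $S$ be the set of $\bar b$ for which there are a tuple $\bar c$ and a truth assignment to the atoms of $\chi_0(\bar a,\bar b,\bar c)$ that makes $\chi_0$ true and agrees with the record. Coincidences between atoms are expressed by equalities, so a base formula defines $S$ from the held entries. If the record is correct, then $S\supseteq X$.

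Condition on the node and held tuple just after a candidate $\bar b$ is drawn. Choose $\bar c$ and an assignment witnessing $\bar b\in S$. The unrecorded atoms of this assignment are unread, and there are at most $k$ of them.

By Lemma 3.1(b), with probability at least $\delta^k$ each of these atoms has its noise in $[0,\delta)$ if it is assigned 1, and in $[1-\delta,1)$ if it is assigned 0. Softness then forces the assigned values, whatever the rest of $A$ is. In that case the round halts unless $\mathsf{Err}$ occurs.

Let $p_t$ be the probability that none of the first $t$ rounds halts. We have shown $p_t\le(1-\delta^k)p_{t-1}+\mathbb P(\mathsf{Err})$. Thus
$$\mathbb P(\mathsf{Out})\le(1-\delta^k)^T+T\,\mathbb P(\mathsf{Err}).$$
Choosing $T$ and then the accuracies shows that $\chi$ is samplable.

It remains to justify that $\chi$ is estimable. The formula $\chi_0$ is estimable by Steps 1 and 2. Apply the argument just given to $\chi_0$, viewed as a guard on $\bar z$ with parameters $\bar x\bar y$. Whether the resulting sampler returns $\emptyset$ gives an estimator for $\chi$. ∎

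*Proof of Theorem 1.* Let $O$ be the output of an accurate probe for $\varphi$. By (1), $\mathbb Ef(O)$ approximates $\mathbb Ef(\varphi)$ as required. By Lemma 3.1(a), $\mathbb Ef(O)$ is a linear combination of densities.

If all guards belong to $\Gamma$ or are existential, tameness does not depend on the sequence. Apply the result to a sequence that lists every finite $\tau$-structure infinitely often, up to isomorphism. This proves (a).

If all densities converge, then (a) makes $\mathbb Ef(\varphi^{A_n}(\bar a_n))$ a Cauchy sequence for every continuous $f$. Since $[0,1]$ is compact, this gives convergence in distribution. Conversely, densities are themselves tame formulas with deterministic values. ∎

## 4. Elimination over an arbitrary base

In this section all aggregation functions are continuous and all guards are base formulas, both in the network and in the query.

Define nonnegative weights $w_{\varphi,\bar a}$ on atoms recursively.

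* A base formula has weight 0.
* For $R_j(\bar a)$, take the unit mass at that atom plus $w_{\theta_j,\bar a}$.
* For a connective, add the weights of its arguments.
* For an aggregation, take $\sum_i|X_i|^{-1}\sum_{\bar b\in X_i}w_{\varphi_i,\bar a\bar b}$, or 0 if some $X_i$ is empty.

The total weight is at most a constant $K$ depending only on $\varphi$ and the network.

For a set $H$ of atoms and $u\in\{0,1\}^H$, let $A^u$ be generated from the same noise as $A$, but with the atoms in $H$ frozen to $u$. Put $g(u)=\mathbb E\varphi^{A^u}(\bar a)$.

**Theorem 2.** For every $\varepsilon>0$ there is $c>0$, depending only on $\varepsilon$, $\varphi$ and the network, such that for every finite base $B$, every $\bar a$ and every $H$,
$$\mathbb P\big(|\varphi^A(\bar a)-g(A|_H)|>\varepsilon\big)\le s\,2^{|H|+1}e^{-c/V},\qquad V=\sum_{\alpha\notin H}w_{\varphi,\bar a}(\alpha)^2 .$$
Here $e^{-c/0}=0$. Consequently:

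**(a)** There is $h_0$, independent of $B$ and $\bar a$, such that some $H$ with $|H|\le h_0$ makes this probability at most $\varepsilon$.

**(b)** Suppose $|B_n|\to\infty$ and sets $H(\bar a)$ of bounded size satisfy $\max_{\bar a}V=o(1/\log|B_n|)$. Then w.h.p. the approximation holds for all $\bar a$ simultaneously.

*Proof.* Fix $u$ and $j$. Let $\omega,\omega'$ be assignments to the atoms of level at most $j$, both consistent with $u$. Extend them to structures $C,C'$ using the same noise, with $H$ frozen.

We claim that for each formula $\psi$ and each $\eta>0$ there is $L$, independent of $B,H,u,j,\omega,\omega',\bar c$, with
$$\mathbb E|\psi^C(\bar c)-\psi^{C'}(\bar c)|\le\eta+L\sum_{\alpha:\,\omega(\alpha)\ne\omega'(\alpha)}w_{\psi,\bar c}(\alpha).\tag{4}$$
Use induction along the recursion defining $w$. The claim is immediate for base formulas, frozen atoms and atoms of level at most $j$. Any other atom $R_i(\bar c)$ differs with probability $\mathbb E|\theta_i^C(\bar c)-\theta_i^{C'}(\bar c)|$, to which the induction hypothesis applies. For connectives use (1). For aggregations also use that $W$ is at most the average difference of entries, since the guard sets are the same in $C$ and $C'$. This proves (4).

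Take $\psi=\varphi$ and $\eta=\varepsilon/(2s)$. Let $D(\omega,\omega')$ denote the sum in (4), and put $M_j(\omega)=\mathbb E\varphi^C(\bar a)$. The function
$$\widetilde M_j(\omega)=\min_{\omega'}\big(M_j(\omega')+L\,D(\omega,\omega')\big)$$
is $L$-Lipschitz for $D$, and $M_j-\eta\le\widetilde M_j\le M_j$.

McDiarmid's inequality [McD] says that a function of independent variables, with coordinate differences bounded by $c_\alpha$, deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/\sum c_\alpha^2)$.

Evaluated on $A^u$, the $M_j$ form a martingale from $M_0=g(u)$ to $M_s=\varphi^{A^u}(\bar a)$. Given the lower levels, the unfrozen atoms of level $j$ are independent. Applying the inequality to $\widetilde M_j$ gives
$$\mathbb P(|M_j-M_{j-1}|>2\eta)\le2\exp\big(-2\eta^2/(L^2V)\big).$$
By induction on levels, $A=A^u$ when $u=A|_H$. A union bound over $j$ and $u$ proves the main inequality. A further union bound over $\bar a$ gives (b).

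For (a), list the weights as $w_1\ge w_2\ge\cdots$, padded with zeros. The harmonic series diverges and $\sum w_i\le K$. So for each $\zeta>0$ there is $h\le h_0(K,\zeta)$ with $(h+1)w_{h+1}\le\zeta$. Let $H$ consist of the $h$ heaviest atoms. Then $V\le K\zeta/(h+1)$, and the bound is at most $s(2e^{-c/(K\zeta)})^{h+1}$. This is at most $\varepsilon$ for small $\zeta$. ∎

For example, take any graphs of minimum degree $d_n=\omega(\log|B_n|)$, with guards $\top$ and $E(x;y)$. Every atom with an entry outside $\bar a$ has weight $O(1/d_n)$. So (b) applies with $H(\bar a)$ the set of atoms on $\bar a$.

## 5. Bounded degree: the exact hypotheses

In this section the Gaifman graphs of the $B_n$ have bounded degree, and $|B_n|\to\infty$. Distances and balls $N_r$ are taken in the base.

The *$r$-type* of $\bar a$ is the isomorphism type of $(B_n[N_r(\bar a)],\bar a)$. It is *connected* if this structure is connected. Let $\#t$ be the number of realisations of $t$ in $B_n$, and call $t$ *bounded* if $\sup_n\#t<\infty$.

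Let $Z_r$ be the set of *rare* elements, those whose $r$-type is bounded. Put $C_r(\bar a)=N_r(\bar a\cup Z_r)$. These sets have bounded size. The *$r$-closure type* of $\bar a$ in $A$ is the isomorphism type of $(A[C_r(\bar a)],Z_r,\bar a)$. Using $B_n$ instead of $A$ gives the *base* closure type.

If $\bar c\subseteq C_{r'}(\bar a)$, then $C_r(\bar c)\subseteq C_{r+r'}(\bar a)$, and the $r$-closure type of $\bar c$ can be read off inside the larger set. A function of the $r$-closure type is called *basic*, of radius $r$. It has finite range.

Let $\Lambda$ contain all base formulas. Let $\Gamma$ consist of the $r$-types and base closure types of $\bar y$ together with any parameters, and the formulas "$\bar y\subseteq C_r(\bar x)$". Consider three conditions.

* **(B1)** For each type $t$ of a single element, $\#t$ is bounded or tends to infinity.
* **(B2)** If $t$ is an unbounded connected type and $t'$ refines it to a larger radius, then $\#t'/\#t$ converges.
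* **(B3)** For each unbounded type $t$ of a single element, $\#t/\log|B_n|\to\infty$.

**Theorem 3.** In (a) and (b), assume (B1) and (B2).

**(a)** For every tame network and tame $\varphi$ there is a basic $\psi$ with $\max_{\bar a}\mathbb E|\varphi(\bar a)-\psi(\bar a)|\to0$. Moreover, for some $\xi$, each base $\xi$-closure type $p$ has a finitely supported law to which the law of $\varphi(\bar a)$ converges, uniformly over $\bar a$ of type $p$.

**(b)** Condition (B3) is *equivalent* to the following statement. For every tame network and tame $\varphi$ with uniformly positive guards, there is a basic $\psi$ with $\max_{\bar a}|\varphi(\bar a)-\psi(\bar a)|\to0$ in probability. Under (B3), this statement and the conclusions of (a) persist if such formulas also use ct-continuous aggregations whose envelopes all have unbounded size.

**(c)** All tame sentences converge in distribution under all tame networks if and only if (B2) holds and every $\#t$ converges in $\mathbb N\cup\{\infty\}$.

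**Relation to [K].** I read [K] with three conventions that its proofs require. Guards are 0/1-valued, ct-continuity is invoked only for unbounded guards, and "dimension 1" means connected (see [K, Lemma 5.8]).

Its hypotheses then imply (B1)–(B3). Its bounded aggregations have finitely many possible inputs, so they agree with continuous ones by Tietze's theorem. Closure types are expressible by such aggregations, and its positive closure types are uniformly positive. Thus the sufficiency of (B3) in (b) recovers [K, Theorem 12.19]. Parts (a) and (c), and the necessity in (b), are new.

### Preliminaries

We use Hanf's normal form [FSV, HKS]. In bounded degree, each first-order formula is equivalent to a Boolean combination of $r$-types of its free variables and sentences "$\#t\ge k$", where $t$ is a type of a single element. Under (B1), every base formula therefore agrees with a basic function for large $n$.

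Counting realisations by their first entry shows that, for connected $t$, the number $\#t$ is a fixed nonnegative integer combination of counts of single-element types. So (B1) and (B3) extend to connected types.

**Lemma 5.1.** Assume (B1) and let $\gamma\in\Gamma$. There are a radius $r$, a partition of $\bar y$ into blocks $\bar y_0,\dots,\bar y_m$, and unbounded connected types $t_1,\dots,t_m$ of radius at most $r$, such that
$$\gamma(\bar a)\subseteq\Pi(\bar a):=Y(\bar a)\times t_1(B_n)\times\dots\times t_m(B_n),\qquad|\gamma(\bar a)|=(1-o(1))|\Pi(\bar a)|$$
uniformly in $\bar a$. Here $Y(\bar a)$ is a set of tuples from $C_r(\bar a)$, determined up to isomorphism by the base $r$-closure type of $\bar a$.

*Proof.* For "$\bar y\subseteq C_r(\bar x)$", take $m=0$. Otherwise $\gamma$ is a type or closure type of some radius $\lambda$. Split the structure it describes into connected components. The components that contain no parameter and no marked rare element, and whose type is unbounded, give the pairs $(\bar y_i,t_i)$. Let $Y(\bar a)$ be defined by the type left after deleting them. The inclusion follows.

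Conversely, a tuple in $\Pi(\bar a)$ satisfies $\gamma$ if its blocks $\bar b_1,\dots,\bar b_m$ are at distance more than $2\lambda+1$ from each other and from $\bar a\cup\bar b_0\cup Z_\lambda$. Choosing the blocks in turn, this excludes $O(1)$ choices for each, while $\#t_i\to\infty$.

Each entry of $\bar b_0$ is within bounded distance of $\bar a\cup Z_\lambda$, or lies in a realisation of a bounded connected type. In the second case it is rare at any radius large enough to see that realisation and its $\lambda$-neighbourhood. So $\bar b_0\subseteq C_{r_0}(\bar a)$ for a fixed $r_0\ge\lambda$, and $r=r_0+\lambda$ works. ∎

We prove (a) and the sufficiency in (b) together. Write $f\simeq f'$ for
$$\max_{\bar a}\mathbb E|f-f'|\to0\ \text{ in case (a)},\qquad \max_{\bar a}|f-f'|\to0\text{ in probability in case (b)}.$$
Both relations are preserved by connectives and by averaging over base sets.

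**Lemma 5.2.** Suppose $\theta_i\simeq\theta_i'$ for $i\le j$, where $\theta_i'$ is basic over $\sigma_{i-1}$. If $h$ is basic over $\sigma_j$ and $\gamma\in\Gamma$, then $\operatorname{am}(h:\bar y:\gamma)\simeq$ a basic function over $\sigma_j$.

*Proof.* By Lemma 5.1 we may average over $\Pi(\bar a)$, and we may assume it is nonempty. Let $\kappa$ bound the radii of $h$ and the $\theta_i'$. Put $\ell=(j+1)\kappa$ and $\rho=r+\ell$. Consider only atoms of level at most $j$.

Let $H$ be the set of atoms inside $C_\rho(\bar a)$. Let $D(\bar b)$ be the set of atoms inside $C_\ell(\bar a\bar b)$ that are not in $H$. For $u\in\{0,1\}^H$, generate $\hat A^u$ from the same noise as $A$, using the $\theta'_i$ and freezing $H$ to $u$. Put $h_u(\bar b)=h^{\hat A^u}(\bar a\bar b)$. Its value depends only on $u$, the noises in $D(\bar b)$, and the marked base structure on $C_\ell(\bar a\bar b)$.

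*Comparison with $A$.* Fix $\eta>0$. Call an atom $R_i(\bar c)$ *bad* if $|\theta_i^A(\bar c)-\theta_i'^A(\bar c)|>\eta$. Call it *critical* if its noise is within $\eta$ of the finite range of $\theta_i'$. For $u=A|_H$,
$$h^A(\bar a\bar b)=h_u(\bar b)\quad\text{if }D(\bar b)\text{ contains no bad or critical atom.}\tag{5}$$

To see this, show by induction on $i$ that $A$ and $\hat A^u$ agree on the level-$i$ atoms inside $C_{(j+1-i)\kappa}(\bar a\bar b)$. Atoms in $H$ agree by definition. For the others, $\theta'_i$ has the same value in both structures by induction, and the noise does not lie between this value and $\theta_i^A$. This argument works for any set $H$.

In case (a), the fraction of $\bar b$ with a bad atom in $D(\bar b)$ has expectation $o(1)$, uniformly in $\bar a$. In case (b), w.h.p. there are no bad atoms.

*Concentration.* Consider the average of $h_u$, and the fraction of $\bar b$ with a critical atom in $D(\bar b)$. The latter has mean $O(\eta)$. Changing $U_\alpha$ changes either quantity by at most $c_\alpha$, the fraction of $\bar b$ with $\alpha\in D(\bar b)$.

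If $m=0$, every $D(\bar b)$ is empty. Otherwise put $N=\min_i\#t_i$. Each atom of $D(\bar b)$ has an entry within distance $\ell$ of $\bar b_1\cdots\bar b_m$. Hence $c_\alpha=O(1/N)$, while $\sum_\alpha c_\alpha=O(1)$.

By McDiarmid's inequality, each quantity is within $\eta$ of its mean except with probability $2e^{-\Omega(\eta^2N)}$. This permits a union bound over the boundedly many $u$. Under (B3) it also permits a union bound over all $\bar a$.

*The mean.* For all but an $o(1)$ fraction of $\bar b\in\Pi(\bar a)$, the sets $C_\rho(\bar a),N_\rho(\bar b_1),\dots,N_\rho(\bar b_m)$ are at pairwise distance more than 1. For these $\bar b$, the value $\mathbb Eh_u(\bar b)$ is determined by the isomorphism type of $(B_n[C_\rho(\bar a)],Z_\rho,\bar a,\bar b_0,u)$ and the $\rho$-types of $\bar b_1,\dots,\bar b_m$.

For uniform $\bar b$, those $\rho$-types are independent, and their laws converge by (B2). So the mean of the average of $h_u$ converges uniformly to a function of the type of $(B_n[C_\rho(\bar a)],Z_\rho,\bar a,u)$. At $u=A|_H$ this is a basic function, and it does not depend on $\eta$. Combine this with (5) and let $\eta\downarrow0$. ∎

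### Proof of Theorem 3

**Elimination.** We show by induction on $j$, and then on the formula, that each tame $\sigma_j$-formula is $\simeq$ a basic function over $\sigma_j$. Base formulas, atoms and connectives are immediate.

For an aggregation, let $\varphi_i\simeq h_i$ and $\chi_i\simeq\chi_i'$, with $h_i$ and $\chi_i'$ basic. By rounding, take $\chi_i'$ to be 0/1-valued. Let $\gamma_i$ be the envelope. For each value $v$ of $h_i$, Lemma 5.2 gives a basic function
$$q_{i,v}\simeq\operatorname{am}\big(\chi_i'\cdot\mathbf 1[h_i=v]:\bar y:\gamma_i\big).$$
Put $q_i=\sum_vq_{i,v}$. Reading quotients by 0 as 0, we have $|X_i|/|\gamma_i(\bar a)|\simeq q_i$. By Lemma 5.1, $1/|\gamma_i(\bar a)|\simeq e_i$ for a basic $e_i$.

The next assertions hold with probability $1-o(1)$, uniformly for each $\bar a$ in case (a), and simultaneously for all $\bar a$ in case (b). The nonzero values of $q_i$ are bounded below. So positivity shows that $X_i$ is empty exactly when $q_i=0$. When $q_i>0$,
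$$W\Big(\mu_i,\ \sum_v\frac{q_{i,v}}{q_i}\,\delta_v\Big)=o(1),\qquad\frac1{|X_i|}=\min\Big(1,\frac{e_i}{q_i}\Big)+o(1).$$
Continuity of $\Phi$ completes the induction.

In case (b) with unbounded envelopes, the lengths of the nonempty lists tend to infinity, and all entries approach the finite ranges of the $h_i$. So ct-continuity suffices.

**The limit law.** Let $\varphi\simeq\psi$ with $\psi$ basic. Apply (5) with $h=\psi$, $j=s$, $H=\emptyset$ and $\bar b$ empty. Except with probability $O(\eta)+o(1)$, the value $\psi^A(\bar a)$ equals its value under the network $(\theta_i')$. The law of the latter is finitely supported and is determined by the base $\ell$-closure type of $\bar a$. This completes (a).

**Necessity in (b).** Suppose an unbounded single-element type $t$ has $\#t\le C\ln|B_n|$ for infinitely many $n$. Let $R$ be binary with constant probability $p=e^{-1/(2C)}$, and put
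$$\varphi(x)=\operatorname{am}(R(x,y):y:t(y)).$$
For these $n$, the events $\varphi(a)=1$ are independent, each of probability at least $|B_n|^{-1/2}$. So w.h.p. one of them occurs.

On the other hand, $\max_a\mathbb E|\varphi(a)-p|\to0$. A uniform basic approximation $\psi$ would have the same property. Every expansion of a closure has probability bounded below, and $\psi$ has finite range. So $\psi$ would equal $p<1$ identically for large $n$, a contradiction.

**Part (c).** If the counts converge, then (B1) holds and each base sentence is eventually constant, by Hanf's normal form. The base closure type of the empty tuple is then eventually constant, and (a) applies. Conversely, "$\#t\ge k$" and $\operatorname{am}(t':\bar y:t)$ are tame sentences. ∎

## 6. Applications of Theorem 1

**Corollary 4.** Let $|B_n|\to\infty$. Say that *the law holds* if all tame sentences converge in distribution under all tame networks.

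1. For graphs, with $\Gamma=\{\top\}$ and $\Lambda$ the quantifier-free formulas, the law holds if and only if $(B_n)$ converges in the dense sense of [LS].
2. For graphs, let $\Gamma=\{\top,E(x;y)\}$, and let $\Lambda$ consist of the formulas determined by some $r$-type of their free variables. The law holds whenever $(B_n)$ converges locally [BS] to a locally finite random rooted graph. No degree bound is needed.
3. For finite fields, in a relational signature and the full fragment, the law holds if and only if each first-order sentence is eventually constant.
4. For bounded degree and the full fragment, the law holds if and only if $M/(M+M')$ converges for all monomials $M,M'$ in the counts of single-element types. The monomial 1 is included, and $0/0=0$.

*Proof.* In (1), the sampling densities are linear combinations of induced subgraph densities, up to $o(1)$, and every induced subgraph density arises.

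In (2), a density is the mean of a bounded function of the $r$-type of finitely many independent uniform vertices. Ball sizes are tight, so these vertices are far apart w.h.p. Local convergence then gives convergence of the density.

For (3) and (4) we use the following sufficient condition.

> $(*)$ Every base sentence is eventually constant, and every $\operatorname{am}(\beta:\bar y:\gamma)$ with base formulas $\beta,\gamma$ is uniformly within $o(1)$ of a fixed linear combination of base formulas.

Under $(*)$ all densities without free variables converge, since their averages can be eliminated from the inside out.

For (3), the theorem of Chatzidakis, van den Dries and Macintyre [CDM] gives each formula a finite set of pairs $(\mu,d)$, with $\mu>0$ and $d\in\mathbb N$. Every nonempty set it defines over $\mathbb F_q$ has size $\mu q^d+O(q^{d-1/2})$ for one of these pairs, and the parameters giving each pair are uniformly definable. Applying this to $\gamma$ and $\gamma\wedge\beta$ gives the second half of $(*)$. The converse in (3) is immediate.

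For (4), suppose the ratios converge. Taking $M'=1$ shows that all counts converge in $\mathbb N\cup\{\infty\}$. So (B1) holds and base sentences are eventually constant. For large $n$, both $\gamma$ and $\gamma\wedge\beta$ are disjoint unions of base closure types.

Fix a base closure type of $\bar a$ of sufficiently large radius. By Lemma 5.1, the sizes of $\gamma(\bar a)$ and $(\gamma\wedge\beta)(\bar a)$ are $1+o(1)$ times fixed nonnegative combinations of monomials. If the first is not eventually zero, divide both by one of its monomials of largest order. The quotient converges, so $(*)$ holds.

Conversely, $M/(M+M')$ is a density. First draw two distinct elements. Use them as tags and padding to define the disjoint union of the product sets counted by $M$ and $M'$. Then draw from this union and test the tag. ∎

## 7. Sharpness

In the first three examples, all sampling densities of the full fragment without free variables converge.

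**Universal guards cannot be allowed.** Let $B_d$ consist of $m$ disjoint stars with $d$ leaves each, where $m=2^d$ for even $d$ and $m=2^{d+1}$ for odd $d$.

By the usual Ehrenfeucht–Fraïssé argument, for large $d$ each base formula is a fixed union of patterns. A pattern records which entries are equal, which are centres, and which share a star. A tuple has either 0 or $(1+o(1))m^id^j$ extensions to a given pattern, with $i,j$ determined by the pattern. Ratios of such quantities converge in $[0,\infty]$, so $(*)$ holds.

Let $R$ be unary with probability $1/2$. Let $\chi(y)$ say that $y$ is a centre and $\forall z\,(E(y,z)\to R(z))$. Then $\operatorname{am}(1:y:\chi)$ equals 1 with probability $1-(1-2^{-d})^m$. This has the two limit points $1-e^{-1}$ and $1-e^{-2}$. The formula $\chi$ is itself equivalent to a tame formula, so a single unrestricted max also breaks Theorem 1.

**Softness cannot be dropped.** Let $B_n$ be a set of size $n$. Choose a continuous connective $C$ with $C(1/n)=1/n$ for even $n$ and $C(1/n)=0$ for odd $n$. Give a unary $R$ the tame probability $C(1/|B_n|)$. Then $\operatorname{am}(1:y:R(y))$ does not converge in distribution.

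**ct-continuity is not enough for Theorem 1 or Theorem 3(a).** Let $B_m$ have one unary predicate $P$, with $m$ elements inside it and $4^m$ outside. The criterion of Corollary 4(4) holds.

Let $F$ equal 1 on lists that, for some even $m$, have length $4^m$ and set of entries $\{0,1/m,\dots,1\}$. Let $F$ equal 0 otherwise. It is ct-continuous, since it eventually vanishes on long lists that cluster at a fixed finite set.

Let $R$ be binary with probability $1/2$, and consider
$$F\big(\operatorname{am}(R(x,y):y:P(y)):x:\neg P(x)\big).$$
Independently for each $x$, every value $k/m$ has probability at least $2^{-m}$. So w.h.p. all these values occur. The sentence is therefore w.h.p. 1 for even $m$, and it is 0 for odd $m$.

**Limits need not be finitely supported.** Take directed stars with $2^{n-1},\dots,2,1$ leaves, and a unary $R$ of probability $1/2$. Average, over all leaves, the value of $R$ at the leaf's centre. The limit is uniform on $[0,1]$. Thus, unlike in bounded degree, the bound $h_0$ in Theorem 2 must depend on $\varepsilon$.
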